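\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\ep{\varepsilon}
\def\dist{{\rm dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\vskip4mm\noindent{\bf #1}}

\begin{document}

\title[Smoothed convolutions without regularity assumptions]
{Local limit theorems for smoothed convolutions \\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normal approximation of densities of i.i.d.\ sums perturbed by
a small independent noise. Necessary and sufficient conditions, with no
hypotheses on the noise, are obtained in every $L^r$-norm for lattice summands,
and in total variation and relative entropy for arbitrary summands.
For $1<r<\infty$, we also determine the noises for which the same criterion
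holds with all summands, and the summands for which it holds with all
noises in $L^r$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X_1,X_2,\dots$ be independent random vectors in $\R^d$ with a common
distribution $\mu$ which is isotropic, that is, has mean zero and identity
covariance matrix. Let $X$ (the noise) be an arbitrary random vector
independent of this sequence, and put
$$
Z_n=\frac{X+S_n}{\sqrt n},\qquad S_n=X_1+\dots+X_n .
$$
The weak limit of $Z_n$ is a standard normal vector $Z$, with density
$\varphi(x)=(2\pi)^{-d/2}e^{-|x|^2/2}$. Given $1\le r\le\infty$, we ask when
$Z_n$ have densities $p_n$ for large $n$ and
\begin{equation}
\|p_n-\varphi\|_r\to0\quad{\rm as}\ \ n\to\infty. \tag{1.1}
\end{equation}

There is an arithmetic obstruction. Denote by $f$ and $v$ the characteristic
functions of $X$ and $X_1$, and let
$$
\Lambda=\{t\in\R^d:|v(t)|=1\},\qquad
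H=\{x\in\R^d:\ip{\lambda}{x}\in2\pi\Z\ \ {\rm for\ all}\ \lambda\in\Lambda\}.
$$
The set $\Lambda$ is a discrete subgroup of $\R^d$. We call $\mu$ lattice if
$\Lambda$ has rank $d$, and non-lattice if $\Lambda=\{0\}$; for $d\ge2$ there
are intermediate cases. Since $S_n$ is not random modulo $H$, one cannot
have (1.1) unless $X$ is uniformly distributed modulo $H$, that is,
\begin{equation}
f(\lambda)=0\quad{\rm for\ all}\ \ \lambda\in\Lambda,\ \lambda\ne0. \tag{1.2}
\end{equation}

This condition was found by Bobkov and Marsiglietti [B-M1] for the uniform
distribution $\mu$ on $\{-1,1\}^d$, where $\Lambda=\pi\Z^d$. They proved
that it is necessary for $r=2$. Assuming $\E\,|X|<\infty$, they proved that it
is sufficient for $r=2$ and for $r=\infty$ under the respective hypotheses
$$
\int_{\R^d}\frac{|f(t)|\,|\nabla f(t)|}{\dist(t,\Lambda)^{d-1}}\,dt<\infty,
\qquad
\int_{\R^d}\frac{|\nabla f(t)|}{\dist(t,\Lambda)^{d-1}}\,dt<\infty .
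$$
For other distributions $\mu$, they treated noises with compactly supported
$f$. Our first statement removes all such hypotheses. (In the lattice case,
(1.2) by itself forces $X$ to have a bounded density $p$.)

\head{Theorem 1.1.} {\sl Let $\mu$ be a lattice distribution, and let $X$
be arbitrary. For $1\le r<\infty$, the convergence $(1.1)$ holds if and only
if $(1.2)$ is fulfilled. For $r=\infty$, it holds if and only if $(1.2)$ is
fulfilled and}
\begin{equation}
\mathop{\rm ess\,sup}_{x}\ \sum_{h\in H,\ |x+h|>R}p(x+h)\ \to\ 0
\quad{\rm as}\ \ R\to\infty. \tag{1.3}
\end{equation}

\vskip2mm
One might hope that, as in Gnedenko's theorem for $X=0$ (cf.\ [G-K]),
the condition (1.2) together with $p\in L^r$ is sufficient for every $\mu$.
This is false for $r>1$. The next two theorems describe for which $X$, and
for which $\mu$, it is true. By a lattice in $\R^d$ we always mean one of
rank $d$.

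\head{Theorem 1.2.} {\sl Let $1<r<\infty$, and let $X$ have a density $p$.
The following properties are equivalent:

\vskip1mm
$a)$ For every lattice $\Gamma$, the periodization
$\sum_{\gamma\in\Gamma}p(x+\gamma)$ is locally in $L^r$;

$b)$ For every isotropic $\mu$, the convergence $(1.1)$ is equivalent
to $(1.2)$;

$c)$ For every non-lattice isotropic $\mu$, the convergence $(1.1)$ holds.}

\vskip4mm
By Parseval's identity, for $r=2$ the property $a)$ says that
$\sum_{t\in L}|f(t)|^2<\infty$ for every lattice $L$. For any $r$,
it holds if $p$ is bounded and $\E\,|X|^{d(r-1)}<\infty$, and this moment
cannot be lowered (Corollary 5.2). The natural analogue of the theorem
for $r=\infty$ is false (Proposition 8.2).

\head{Theorem 1.3.} {\sl Fix $\mu$ and $1<r\le\infty$, and consider the
assertion:

\vskip1mm
$(G_r)$ For every $X$, the convergence $(1.1)$ holds if and only if $(1.2)$
is fulfilled and $Z_m$ has a density in $L^r$ for some $m$.

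\vskip1mm\noindent
For $r<\infty$, the assertion $(G_r)$ is true if and only if
\begin{equation}
\sup\big\{|v(t)|:\dist(t,\Lambda)\ge\delta\big\}<1\quad
{\sl for\ all}\ \ \delta>0. \tag{1.4}
\end{equation}
For $r=\infty$, it is true if and only if the distribution of $S_m$ is not
singular for some $m$.}

\vskip4mm
All lattice distributions satisfy (1.4), while for non-lattice distributions
it is Cram\'er's condition $\limsup_{|t|\to\infty}|v(t)|<1$.

For the total variation distance and for the relative entropy
$D(Z_n\|Z)=\int p_n\log(p_n/\varphi)\,dx$, there is a complete answer for all
$\mu$ and $X$. As usual, $D(Z_n\|Z)=\infty$ if $Z_n$ has no density.

\head{Theorem 1.4.} {\sl Let $\mu$ be any isotropic distribution, and let
$X$ be arbitrary.

\vskip1mm
$a)$ $Z_n\to Z$ in total variation if and only if $(1.2)$ is fulfilled and
the mass of the singular part of the distribution of $X+S_n$ tends to zero.

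$b)$ If $D(Z_m\|Z)<\infty$ for some $m$, then
\begin{equation}
\lim_{n\to\infty}D(Z_n\|Z)=D(X\ {\rm mod}\ H\,\|\,U), \tag{1.5}
\end{equation}
where $U$ is uniformly distributed on the torus $\R^d/H$. Hence
$D(Z_n\|Z)\to0$ if and only if $(1.2)$ is fulfilled and $D(Z_m\|Z)<\infty$
for some $m$.}

\vskip4mm
For $X=0$, these are the theorems of Prokhorov [P] and Barron [Ba].
The entropic limit theorem with noise was obtained in [B-M2] for compactly
supported $f$, and in the Bernoulli case under the integrability hypotheses
displayed above. The authors note there that the information-theoretic
meaning of (1.2) is unclear; formula (1.5) provides one. In the lattice case,
$b)$ shows that $D(Z_n\|Z)\to0$ exactly when (1.2) holds and
$\E\,|X|^2<\infty$. If $d=1$ and $X$ is uniform on a period interval, this is
the discrete entropic limit theorem of Gavalakis and Kontoyiannis [Ga-K];
see also Takano [T].

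Section 2 contains preliminary approximations, based on the classical method of
Stone [S1-2]. Theorem 1.1 is proved in Section 3. The main tool for general
$\mu$ is an $L^r$-bound derived in Section 4, and Theorems 1.2--1.4 are proved
in Sections 5--7. In Section 8 we add an $L^2$-criterion valid for every
pair $(\mu,X)$, discuss the uniform convergence, and indicate what is
left open.

\section{{\bf Approximation by modulated normal densities}}

\noindent
We write $\mu^n$ for the distribution of $S_n$,
$\hat u(t)=\int e^{i\ip{t}{x}}u(x)\,dx$, and $r'=r/(r-1)$. Constants $C,c$
never depend on $n$. For $u\in L^1$, put
$$
T_nu(x)=n^{d/2}\,\E\,u(x\sqrt n-S_n),\qquad{\rm so\ that}\quad
\|T_nu\|_r=n^{d/(2r')}\,\|\mu^n*u\|_r .
$$
If $X$ has a density $p$, then $p_n=T_np$.

The set $\Lambda$ consists of all $t$ such that $\ip{t}{X_1-X_2}\in2\pi\Z$ a.s.,
so it is a closed group. It is discrete, since for some $\delta_0>0$
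\begin{equation}
|v(t)|\le e^{-|t|^2/4},\qquad|t|\le\delta_0. \tag{2.1}
\end{equation}
Hence, if $k$ is the rank of $\Lambda$, there is a basis of $\R^d$ such that
\begin{equation}
H=\Z e_1+\dots+\Z e_k+\R e_{k+1}+\dots+\R e_d. \tag{2.2}
\end{equation}
Fix a point $a$ in the support of $\mu$. Then $S_n\in na+H$ a.s., and
$v(t+\lambda)=e^{i\ip{\lambda}{a}}v(t)$ for $\lambda\in\Lambda$.

We equip the torus $\T=\R^d/H$ with its Haar probability measure (it is a single
point if $\mu$ is non-lattice). Functions $F$ on $\T$ are identified with
$H$-periodic functions on $\R^d$, and we write
$$
F^{[n]}(x)=F(x\sqrt n-na).
$$
For $u\in L^1$, let $\Pi u(x)=\int_Hu(x+h)\,dh$, with the Haar measure on $H$
normalized so that $\int_\T\Pi u=\int u\,dx$. Then
$\int_\T F\,\Pi u=\int Fu\,dx$ for bounded periodic $F$, and $\Pi u$ has the
Fourier series $\sum_{\lambda\in\Lambda}\hat u(\lambda)e^{-i\ip{\lambda}{x}}$.
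In particular, if $X$ has a density $p$, then $q=\Pi p$ is the density of
$X$ mod $H$, and (1.2) means that $q=1$ a.e. We will compare $T_nu$ with
$$
M_nu=\varphi\,(\Pi u)^{[n]} .
$$
The first lemma is a variant of Fej\'er's lemma.

\head{Lemma 2.1.} {\sl If $g$ is measurable, $|g(x)|\le Ce^{-c|x|^2}$, and
$F\in L^1(\T)$, then
$$
\int gF^{[n]}\,dx\to\int g\,dx\int_\T F,\qquad
\sup_n\int|gF^{[n]}|\,dx\le C'\,\|F\|_{L^1(\T)},
$$
where $C'$ does not depend on $F$.}

\head{Proof.} If $Y$ has a density proportional to $e^{-c|x|^2}$, then
$Y\sqrt n-na$ mod $H$ has the density
\begin{equation}
G_n(x)=\sum_{\lambda\in\Lambda}e^{-n|\lambda|^2/(4c)}\,e^{-i\ip{\lambda}{x+na}}.
\tag{2.3}
\end{equation}
These functions are uniformly bounded and tend to 1 uniformly, which gives the
second claim. It reduces the first claim to trigonometric polynomials $F$,
for which it is the Riemann--Lebesgue lemma. \qed

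\head{Lemma 2.2.} {\sl If $u\in L^1$ and $\hat u$ has compact support, then
$\|T_nu-M_nu\|_\infty\to0$.}

\head{Proof.} By Fourier inversion,
$$
T_nu(x)=\frac{n^{d/2}}{(2\pi)^d}\int e^{-i\sqrt n\ip{t}{x}}\,\hat u(t)\,v(t)^n\,dt .
$$
Choose $\delta\le\delta_0$ so that the open balls of radius $\delta$ about the
points of $\Lambda$ are disjoint. On the part of the support of $\hat u$ outside
these balls, $|v|$ is bounded by a constant less than 1, so this part contributes
$o(1)$. Only finitely many balls meet the support, and the ball about $\lambda$
contributes
$$
e^{-i\ip{\lambda}{x\sqrt n-na}}\,\frac1{(2\pi)^d}\int_{|s|<\delta\sqrt n}
e^{-i\ip{s}{x}}\,\hat u\Big(\lambda+\frac s{\sqrt n}\Big)\,
v\Big(\frac s{\sqrt n}\Big)^n ds .
$$
By (2.1) and dominated convergence, this equals
$e^{-i\ip{\lambda}{x\sqrt n-na}}\,\hat u(\lambda)\varphi(x)+o(1)$ uniformly
in $x$. It remains to sum over $\lambda$. \qed

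\vskip4mm
Applying the lemma to a function $u\ge0$ with $u\ge1$ on $[-1,1]^d$, we recover
the well-known concentration bound (cf.\ [E])
\begin{equation}
\P\{S_n\in y+[0,1]^d\}\le C_0\,n^{-d/2},\qquad y\in\R^d,\ n\ge1. \tag{2.4}
\end{equation}
For an integrable $w\ge0$, let $w_R$ be equal to $w$ on the set where
$|x|>R$ or $w(x)>R$, and to zero elsewhere. Thus $w-w_R$ is bounded and
compactly supported, and $w_R\downarrow0$ a.e.\ as $R\to\infty$. For the
density $p$, we denote this remainder by $p_{(R)}$.

\head{Proposition 2.3.} {\sl Let $1\le r<\infty$.

\vskip1mm
$a)$ If $u\in L^1$, then $\|T_nu-M_nu\|_1\to0$. If $u$ is bounded and compactly
supported, the same is true in $L^r$.

$b)$ If $w\ge0$ is integrable, then
$\liminf_n\|T_nw\|_r\ge\|\varphi\|_r\,\|\Pi w\|_{L^r(\T)}$.

$c)$ If $X$ has a density $p$ and $\sup_n\|T_np_{(R)}\|_r\to0$ as $R\to\infty$,
then $q=\Pi p$ belongs to $L^r(\T)$, and
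\begin{equation}
\|p_n-\varphi\,q^{[n]}\|_r\to0,\qquad
\|p_n-\varphi\|_r\to\|\varphi\|_r\,\|q-1\|_{L^r(\T)}. \tag{2.5}
\end{equation}
In particular, $(1.2)$ then implies $(1.1)$.}

\head{Proof.} $a)$ Suppose first that $\hat u$ has compact support. Then
$|M_nu|\le C\varphi$, and by the central limit theorem,
$\limsup_n\int_{|x|>R}|T_nu|\,dx\le\|u\|_1\,\P\{|Z|\ge R\}$. Hence Lemma 2.2
gives the convergence in $L^1$. Such functions $u$ are dense in $L^1$, while
$\|T_nu\|_1\le\|u\|_1$ and $\|M_nu\|_1\le C\|u\|_1$, by Lemma 2.1. This proves
the first claim. If $u$ is bounded and compactly supported, then $\Pi u$ is
bounded, and $T_nu$ are uniformly bounded by (2.4). So the convergence holds in
$L^r$ as well.

$b)$ By Lemma 2.1, whenever $\Pi u\in L^r(\T)$,
\begin{equation}
\|M_nu\|_r\to\|\varphi\|_r\,\|\Pi u\|_{L^r(\T)}. \tag{2.6}
\end{equation}
Apply this and $a)$ to $u=w-w_R$, use $0\le T_nu\le T_nw$, and let $R\to\infty$.

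$c)$ By $b)$, $\|\varphi\|_r\|\Pi p_{(R)}\|_{L^r(\T)}\le\sup_n\|T_np_{(R)}\|_r$.
Hence $q\in L^r(\T)$, and by $a)$ and (2.6),
$$
\limsup_n\|T_np-M_np\|_r\le2\sup_n\|T_np_{(R)}\|_r .
$$
This gives the first relation in (2.5). The second one follows from Lemma 2.1
with $g=\varphi^r$ and $F=|q-1|^r$. \qed

\head{Lemma 2.4.} {\sl For any $\mu$, $X$ and $1\le r\le\infty$, the property
$(1.1)$ implies that $Z_n\to Z$ in total variation, and the latter implies
$(1.2)$.}

\head{Proof.} Under (1.1), $p_n\to\varphi$ in measure, so that
$\|p_n-\varphi\|_1=2\int(\varphi-p_n)^+dx\to0$ by dominated convergence.
For $\lambda\in\Lambda$, we have
$|\E\,e^{i\sqrt n\ip{\lambda}{Z_n}}|=|f(\lambda)|$. Convergence in total
variation implies that this differs from $e^{-n|\lambda|^2/2}$ by $o(1)$. \qed

\vskip4mm
We will also use the following observation. Let $A$ be a probability measure,
let $W\ge0$ be invariant under translations by the points of the support of $A$,
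and suppose that $w\ge0$ and $A*w\le W$. Then
\begin{equation}
\|A*w\|_r^r\le\int W^{r-1}\,(A*w)\,dx=\int W^{r-1}w\,dx. \tag{2.7}
\end{equation}

\section{{\bf Lattice summands. Proof of Theorem 1.1}}

\noindent
In this section $H$ is a lattice. If $\kappa$ is the volume of its period cell,
then $\Pi u(x)=\kappa\sum_{h\in H}u(x+h)$. Under (1.2), $X$ has a density:
if $N$ is a null set, so is $N+H$, and $\P\{X\in N+H\}=0$. Since $\Pi p=1$,
we also have $p\le1/\kappa$. In view of Lemma 2.4, the case $r<\infty$ of the
theorem is therefore contained in the next statement. It is an $L^r$-version,
free of smoothness assumptions, of Theorem 7.1 in [B-M1].

\head{Proposition 3.1.} {\sl Let $\mu$ be lattice, let $X$ have a density $p$,
and let $1\le r<\infty$. If $q=\Pi p$ belongs to $L^r(\T)$, then $(2.5)$ holds.
Otherwise, $\|p_n\|_r\to\infty$.}

\head{Proof.} The last claim is Proposition 2.3 $b)$. Let $A$ be the
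distribution of $S_n-na$. By (2.4), $A*w\le Cn^{-d/2}\,\Pi w$ for $w\ge0$,
and then (2.7) gives $\|T_nw\|_r\le C\,\|\Pi w\|_{L^r(\T)}$. If $q\in L^r(\T)$,
then $\Pi p_{(R)}\to0$ in $L^r(\T)$ by dominated convergence, and
Proposition 2.3 $c)$ applies. \qed

\head{Proof of Theorem 1.1 for $r=\infty$.} By Lemma 2.4, we may assume (1.2).
We use the local limit theorem for lattice distributions with finite second
moment (cf.\ [B-RR], Section 22):
$$
\ep_n=\sup_{y\in na+H}\big|n^{d/2}\,\P\{S_n=y\}-\kappa\,\varphi(y/\sqrt n)\big|
\to0 .
$$
For almost all $z$, $\nu_z=\kappa\sum_{h\in H}p(z+h)\,\delta_{z+h}$ is a
probability measure, and (1.3) says that
$\tau(R)=\mathop{\rm ess\,sup}_z\nu_z\{|y|>R\}\to0$. Since
$p_n(x)=n^{d/2}\sum_y\P\{S_n=y\}\,p(x\sqrt n-y)$, we get for almost all $x$
\begin{equation}
\Big|p_n(x)-\int\varphi\Big(x-\frac y{\sqrt n}\Big)\,d\nu_z(y)\Big|
\le\frac{\ep_n}\kappa,\qquad z=x\sqrt n-na. \tag{3.1}
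\end{equation}

{\bf Sufficiency part.} As $\varphi\le1$ and $|\nabla\varphi|\le1$, (3.1) yields
$$
\|p_n-\varphi\|_\infty\le\ep_n/\kappa+\tau(R)+R/\sqrt n .
$$
Let $n\to\infty$ and then $R\to\infty$.

{\bf Necessity part.} Suppose that $\tau(R)>\delta>0$ for all $R$. The set of
$z$ with $\nu_z\{|y|>\sqrt n\}>\delta$ is $H$-periodic and has positive measure.
So, it meets the ball $|z+na|\le\rho$ in a set of positive measure, where $\rho$
is the diameter of a period cell. The corresponding points $x$ satisfy
$|x|\le\rho/\sqrt n\le1/2$ for large $n$. At these points
$\varphi(x)=\varphi(0)+o(1)$, whereas the integral in (3.1) does not exceed
$\varphi(0)\,(1-\delta\,(1-e^{-1/8}))$. Hence
$\liminf_n\|p_n-\varphi\|_\infty>0$. \qed

\vskip4mm
Under (1.2), the condition (1.3) is automatic for bounded $X$. This includes the
uniform distribution on $[-1,1]^d$ in the Bernoulli case, which is not covered
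by the uniform limit theorem of [B-M1]. For continuous densities, the difference
between $r<\infty$ and $r=\infty$ is that between ``almost everywhere'' and
``everywhere''.

\head{Corollary 3.2.} {\sl If $\mu$ is lattice and $p$ is continuous, then
$p_n\to\varphi$ in $L^\infty$ if and only if $\kappa\sum_{h\in H}p(x+h)=1$ for
every $x$.}

\head{Proof.} If the equality holds everywhere, the series converges uniformly
on compact sets by Dini's theorem, which gives (1.3). Conversely, the sum in
(1.3) is lower semicontinuous, so its essential supremum is its supremum.
Thus (1.3) makes $\kappa\sum_hp(x+h)$ continuous, and by (1.2) it is equal to 1
everywhere. \qed

\vskip4mm
For example, let $X_1=\pm1$, and let $(\psi_j)_{j\ge1}$ be a smooth, locally
finite partition of unity on $(0,2)$ with compact supports in this interval.
For the $C^\infty$-smooth density $p(x)=\frac12\sum_j\psi_j(x-2j)$, (1.1) holds
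with every $r<\infty$, although $p_n(0)=0$ for all even $n$.

\section{{\bf Bounds in terms of averages}}

\noindent
For general $\mu$, the measure $\mu^n$ need not be dominated by a multiple of
the counting measure on any lattice, so the proof of Proposition 3.1 breaks down.
Instead, we compare $\mu^n$ with suitable averaging operators. Splitting a
function into an average and a remainder is in the spirit of Nash's argument [N]
and of pseudo-Poincar\'e inequalities (cf.\ [SC]).

\head{Lemma 4.1.} {\sl Let $1<r<\infty$. Let $A_K$, $K=1,2,\dots$, be
probability measures on $\R^d$ whose characteristic functions satisfy
\begin{equation}
|1-\hat A_K(t)|^2\le BK^2\,(1-|v(t)|^2),\qquad t\in\R^d. \tag{4.1}
\end{equation}
Then, with a constant $C=C(d,r,B)$, for all $w\in L^1\cap L^r$,}
$$
\sup_n\|T_nw\|_r\le C\,\big(\|w\|_r+N\big),\qquad
N=\sup_KK^{d/r'}\,\|A_K*w\|_r .
$$

\head{Proof.} Consider the operator $E_{n,K}u=\mu^n*(u-A_K*u)$. Its norms on
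$L^1$ and $L^\infty$ are at most 2. Since $s^n(1-s)\le1/n$ on $[0,1]$, its
norm on $L^2$ is
$$
\sup_t|v(t)|^n\,|1-\hat A_K(t)|\le K\sqrt{B/n}.
$$
By the Riesz--Thorin theorem, its norm on $L^r$ is at most
$2\,(K\sqrt{B/n})^\theta$, where $\theta=2\min(1/r,1/r')>0$. Choose
$\eta=\eta(d,r,B)\in(0,1)$ so that this bound does not exceed $2^{-d}$
whenever $K\le2\eta\sqrt n$.

Let $n\ge n_0=\lceil\eta^{-2}\rceil$ and $K=\lceil\eta\sqrt n\,\rceil$, so that
$K\le2\eta\sqrt n$. From the identity
$$
\mu^{2n}*w=\mu^{2n}*A_K*w+E_{n,K}(\mu^n*w)
$$
we obtain
$$
\|\mu^{2n}*w\|_r\le(\eta\sqrt n)^{-d/r'}N+2^{-d}\,\|\mu^n*w\|_r .
$$
In terms of $b_n=\|T_nw\|_r$, this gives
$$
b_{2n}\le(\sqrt2/\eta)^dN+2^{-d/2}\,b_n,\qquad n\ge n_0 .
$$
Also, $b_n\le n_0^{d/2}\|w\|_r$ for $n\le n_0$. By iteration, the desired bound
holds for $n=2^jn_0$. It extends to all $n$, since $\|\mu^n*w\|_r$ is
non-increasing, so that $b_m\le2^{d/2}b_n$ for $n\le m\le2n$. \qed

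\vskip4mm
Given linearly independent vectors $h=(h_1,\dots,h_d)$, let $\Gamma(h)$ be the
lattice they generate. Let $Y_1,\dots,Y_d$ be independent copies of $X_1-X_2$.

\head{Proposition 4.2.} {\sl Let $1<r<\infty$, and let $X$ have a density $p$.
Suppose that, with positive probability, the vectors $Y_1,\dots,Y_d$ are linearly
independent and the periodization of $p$ over $\Gamma(Y_1,\dots,Y_d)$ is locally
in $L^r$. Then $(2.5)$ holds.}

\head{Proof.} For $w\ge0$, put
$$
W_h(x)=\sum_{\gamma\in\Gamma(h)}w(x+\gamma),\qquad
N_h(w)=\Big(\int W_h^{r-1}w\,dx\Big)^{1/r}.
$$
The quantity $N_h(w)$ is measurable in $h$, dominates $\|w\|_r$, and is the
$L^r$-norm of $W_h$ over a period cell. For some $L$, the set of linearly
independent $h$ with $N_h(p)\le L$ has a probability $\alpha>0$ under the law of
$(Y_1,\dots,Y_d)$. Let $\sigma$ be this law conditioned on that set.

Let $A_{K,h}$ be the uniform distribution on the $K^d$ points
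$k_1h_1+\dots+k_dh_d$ with integers $0\le k_j<K$, and put
$A_K=\int A_{K,h}\,d\sigma(h)$. We have
$$
|1-\hat A_{K,h}(t)|\le K\sum_{j=1}^d|1-e^{i\ip{t}{h_j}}|,\qquad
\E\,|1-e^{i\ip{t}{Y_j}}|^2=2\,(1-|v(t)|^2).
$$
Hence, by Cauchy's inequality, (4.1) holds with $B=2d^2/\alpha$. On the other
hand, $A_{K,h}*w\le K^{-d}W_h$, so (2.7) gives
$\|A_{K,h}*w\|_r\le K^{-d/r'}N_h(w)$. By Minkowski's inequality and Lemma 4.1,
$$
\sup_n\|T_nw\|_r\le C\int N_h(w)\,d\sigma(h),\qquad0\le w\le p .
$$
Take $w=p_{(R)}$. By dominated convergence, $N_h(p_{(R)})\to0$ for
$\sigma$-almost all $h$, and $N_h(p_{(R)})\le L$. So, the right-hand side tends to
zero as $R\to\infty$, and Proposition 2.3 $c)$ applies. \qed

\section{{\bf Proof of Theorem 1.2}}

\noindent
The support of $X_1-X_2$ spans $\R^d$, so $Y_1,\dots,Y_d$ are linearly independent
with positive probability. Hence $a)\Rightarrow b)$ follows from Proposition 4.2
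and Lemma 2.4, while $b)\Rightarrow c)$ is obvious. For the remaining implication
we need a supply of isotropic lattice distributions.

\head{Lemma 5.1.} {\sl Every lattice $\Gamma$ with a basis
$\gamma_1,\dots,\gamma_d$ carries an isotropic distribution having atoms at
$0,\gamma_1,\dots,\gamma_d$.}

\head{Proof.} The convex cone generated by the matrices $\gamma\gamma^T$,
$\gamma\in\Gamma$, is dense in the cone of positive semi-definite matrices.
Hence it contains all positive definite matrices. For small $\eta\in(0,1/(2d))$,
we may therefore write
$$
I=\eta\sum_{j=1}^d\gamma_j\gamma_j^T+\sum_lc_l\,\beta_l\beta_l^T
$$
with finitely many $c_l>0$ and $\beta_l\in\Gamma$. Place the mass $\eta/2$ at each
of the points $\pm\gamma_j$, the mass $c_l/(2M^2)$ at each of the points
$\pm M\beta_l$, and the rest at the origin. The rest is positive if the integer
$M$ is large. \qed

\head{Proof of $c)\Rightarrow a)$.} Suppose that the periodization of $p$ over
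some lattice $\Gamma$, with a basis $\gamma_1,\dots,\gamma_d$, is not locally in
$L^r$. As $p\ge0$, the same is true for all $\Gamma_j=2^{-j}\Gamma$, $j\ge0$.
Let $\nu_j$ be the distribution from Lemma 5.1 for $\Gamma_j$ with the basis
$2^{-j}\gamma_1,\dots,2^{-j}\gamma_d$.

We construct isotropic distributions $\mu_j$ with $H=\Gamma_j$, starting from
$\mu_0=\nu_0$. Given $\mu_j$, Proposition 3.1 provides an integer $n_j$, larger
than those already chosen, such that
$$
n_j^{d/(2r')}\,\|\mu_j^{n_j}*p\|_r\ge j .
$$
Put $\ep_j=2^{-j-2}/n_j$ and $\mu_{j+1}=(1-\ep_j)\mu_j+\ep_j\nu_{j+1}$.

The limit $\mu$ of $\mu_j$ is a mixture of all $\nu_j$ with positive weights,
so it is isotropic. It has atoms at 0 and at all points $2^{-j}\gamma_i$.
Thus $|v(t)|=1$ forces $\ip{t}{\gamma_i}\in2^{j+1}\pi\Z$ for all $i,j$, that is,
$t=0$. So, $\mu$ is non-lattice. Finally,
$$
\mu\ge\prod_{i\ge j}(1-\ep_i)\,\mu_j\ge\Big(1-\frac1{2n_j}\Big)\mu_j,
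$$
which implies $\mu^{n_j}\ge\frac12\,\mu_j^{n_j}$. Hence $\|p_{n_j}\|_r\ge j/2$
for the summands with distribution $\mu$, and (1.1) fails. \qed

\head{Corollary 5.2.} {\sl Let $1<r<\infty$. If $X$ has a bounded density and
$\E\,|X|^{d(r-1)}<\infty$, then $(1.1)$ is equivalent to $(1.2)$ for every
isotropic $\mu$. This is no longer true if only the moments of orders less than
$d(r-1)$ are assumed to be finite.}

\head{Proof.} Put $s=d(r-1)$. For a lattice $\Gamma$, let
$$
W(x)=\sum_{\gamma\in\Gamma}p(x+\gamma),\qquad
V(x)=\sum_{\gamma\in\Gamma}|x+\gamma|^s\,p(x+\gamma).
$$
For $\rho\ge1$, we have $W\le C\rho^d+\rho^{-s}V$. The choice
$\rho=(1+V)^{1/(dr)}$ gives $W^r\le C'(1+V)$. The integral of $V$ over a period
cell is $\E\,|X|^s$, so the property $a)$ of Theorem 1.2 holds.

For the second claim, let $X$ be uniformly distributed on the union of the boxes
$k+[0,|k|^{-dr})\times[0,1)^{d-1}$ over $k\in\Z^d$, $k\ne0$. Then
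$\E\,|X|^{s'}<\infty$ for $0<s'<d(r-1)$. But the periodization of $p$ over $\Z^d$
is at least $c\,x_1^{-1/r}$ for small $x_1>0$, so $a)$ fails. \qed

\section{{\bf Proof of Theorem 1.3}}

\noindent
By Lemma 2.4, the ``only if'' part of $(G_r)$ is always true. Replacing $X$ with
$X+S_m$ does not affect (1.2). It replaces $Z_{n+m}$ with $c_nZ_{n+m}$, where
$c_n\to1$, and this does not affect (1.1). Thus, $(G_r)$ is equivalent to the
assertion that (1.1) holds for every density $p\in L^r$ with $\Pi p=1$.

Denote by $b$ the uniform density on the parallelepiped spanned by the vectors
$e_1,\dots,e_d$ from (2.2). It satisfies $\Pi b=1$.

\head{Sufficiency part, $r<\infty$.} By (1.4), (2.1) and the
$\Lambda$-periodicity of $|v|$,
$$
1-|v(t)|^2\ge c\,\min\{1,\dist(t,\Lambda)^2\}.
$$
Let $A_K$ be the normalized restriction of the Haar measure of $H$ to the set of
points $x_1e_1+\dots+x_de_d$ with $0\le x_j<K$. This set has Haar measure
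$cK^d$. The function $\hat A_K$ is $\Lambda$-periodic, so
$|1-\hat A_K(t)|\le\min\{2,\,CK\,\dist(t,\Lambda)\}$, and (4.1) follows.
Moreover, $A_K*w\le CK^{-d}\,\Pi w$ for $w\ge0$. By (2.7) and Lemma 4.1,
$$
\sup_n\|T_nw\|_r\le C\,\big(\|w\|_r+\|\Pi w\|_{L^r(\T)}\big).
$$
If $p\in L^r$ and $\Pi p=1$, the right-hand side tends to zero for $w=p_{(R)}$
as $R\to\infty$. It remains to apply Proposition 2.3 $c)$.

\head{Necessity part, $r<\infty$.} Assume $(G_r)$. Consider the Banach space of
functions $u\in L^1$ with finite norm $\|u\|_r+\|\Pi|u|\,\|_\infty$. If $u$
belongs to this space and $\Pi|u|\le1$, then
$$
p=|u|+(1-\Pi|u|)\,b
$$
is a density in $L^r$ with $\Pi p=1$. Hence
$\sup_n\|T_nu\|_r\le\sup_n\|p_n\|_r<\infty$. By the Banach--Steinhaus theorem,
there is $C$ such that, for all $n$ and $u$,
\begin{equation}
\|T_nu\|_r\le C\,\big(\|u\|_r+\|\Pi|u|\,\|_\infty\big). \tag{6.1}
\end{equation}

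Suppose that (1.4) fails, so that $|v(t_j)|\to1$ for some $t_j$ with
$\dist(t_j,\Lambda)\ge\delta>0$. The distance from $t_j$ to the linear span of
$\Lambda$ tends to infinity. Indeed, otherwise a subsequence would converge modulo
$\Lambda$ to a point $t\notin\Lambda$ with $|v(t)|=1$.

Let $g$ be a density such that $\hat g$ is supported in a ball about the origin
containing no other point of $\Lambda$. Let $F\ge0$ be a $2\pi$-periodic
trigonometric polynomial with mean 1, and let $\|F\|_r$ denote its normalized
$L^r$-norm over a period. Put
$$
u_j(x)=g(x)\,F(\ip{t_j}{x}).
$$
For large $j$, we have $\hat u_j(\lambda)=\hat g(\lambda)$ for all
$\lambda\in\Lambda$, so that $\Pi u_j=1$. Approximating $F^r$ uniformly by
trigonometric polynomials and using the Riemann--Lebesgue lemma, we see that
\begin{equation}
\big\|G\cdot F(\ip{t_j}{\cdot}-\beta_j)\big\|_r\to\|G\|_r\,\|F\|_r \tag{6.2}
\end{equation}
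for any $G\in L^r$ and any real $\beta_j$.

Write $v(t_j)=|v(t_j)|\,e^{i\alpha_j}$. Then
$\E\,|e^{i\ip{t_j}{X_1}}-e^{i\alpha_j}|^2=2\,(1-|v(t_j)|)\to0$. Since $F(s)$ is a
Lipschitz function of $e^{is}$, for each fixed $n$,
$$
\big\|\mu^n*u_j-(\mu^n*g)\,F(\ip{t_j}{\cdot}-n\alpha_j)\big\|_r
\le C_F\,\|g\|_r\,\E\,|e^{i\ip{t_j}{S_n}}-e^{in\alpha_j}|\to0
$$
as $j\to\infty$. Applying (6.1) to $u_j$ and using (6.2), we get in the limit
$$
\|T_ng\|_r\,\|F\|_r\le C\,\big(\|g\|_r\,\|F\|_r+1\big).
$$
For the Fej\'er kernels $F$, the norm $\|F\|_r$ is arbitrarily large. Hence
$\|T_ng\|_r\le C\|g\|_r$ for all $n$, and by Proposition 2.3 $b)$,
$\|\varphi\|_r\le C\|g\|_r$. This is false when $g$ is replaced with
$s^{-d}g(x/s)$ for large $s$.

\head{Sufficiency part, $r=\infty$.} Here we use a classical splitting of $\mu^m$.
If $\mu^m$ is not singular, then $\Lambda=\{0\}$, since otherwise $ma+H$ would be
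a null set. Write $\mu^m=g\,dx+\rho$, where $g\ge0$ is bounded and compactly
supported, and $\rho$ is a positive measure of mass $\beta<1$. For $n\ge2m$ and
$N=\lfloor n/(2m)\rfloor$,
$$
\mu^n=\rho^N*\mu^{n-mN}+\sum_{j=0}^{N-1}\rho^j*g*\mu^{n-m(j+1)} .
$$
In the last sum $n-m(j+1)\ge n/2$. So, by (2.4), this sum is a function bounded
by $Cn^{-d/2}$. Therefore, for $u\in L^1\cap L^\infty$,
$$
\|T_nu\|_\infty\le n^{d/2}\beta^N\,\|u\|_\infty+C\,\|u\|_1 .
$$
If $p$ is a bounded density and $u$ is as in Lemma 2.2, it follows that
$$
\limsup_n\|p_n-\varphi\|_\infty\le(C+1)\,\|p-u\|_1,
$$
and the right-hand side can be made arbitrarily small.

\head{Necessity part, $r=\infty$.} Let all $\mu^n$ be singular. Suppose first
that $\Lambda=\{0\}$. Choose compact null sets $C_n$ with $\mu^n(C_n)\ge1/2$, and
open sets $U_n\supset C_n$ of measure at most $2^{-n}$. Let $-X$ be uniformly
distributed on $\bigcup_nU_n$. Then $p$ is bounded, while $p_n\ge cn^{d/2}$ in
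some neighborhood of the origin.

If $\Lambda\ne\{0\}$, split $\T$ into sets $I_1,I_2,\dots$ of positive measure,
and choose $h_j\in H$ with $|h_j|\to\infty$. The density
$p(x)=\sum_j1_{I_j}(x)\,b(x-h_j)$ is bounded, and $\Pi p=1$. Fix a large $n$.
For every $j$, the set of points $|x|\le1$ with $x\sqrt n-na\in I_j$ has positive
measure. On this set
$$
p_n(x)=n^{d/2}\,\E\,b(x\sqrt n-S_n-h_j),
$$
which tends to zero uniformly in $|x|\le1$ as $j\to\infty$. Hence
$\|p_n-\varphi\|_\infty\ge e^{-1/2}\varphi(0)$. \qed

\section{{\bf Proof of Theorem 1.4}}

\noindent
{\bf Convergence in total variation.} Let $s_m$ be the mass of the singular part
of the distribution of $X+S_m$, and let $u$ be the density of its absolutely
continuous part. The condition $s_m\to0$ is clearly necessary, and so is (1.2),
by Lemma 2.4.

Conversely, under (1.2), $X+S_m$ is uniform modulo $H$. Hence $\Pi u\le1$ and
$\|1-\Pi u\|_{L^1(\T)}=s_m$. By Proposition 2.3 $a)$ and Lemma 2.1,
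$\|T_nu-\varphi\|_1\to s_m$ as $n\to\infty$. The distribution of
$(X+S_{m+n})/\sqrt n$ is the sum of $T_nu\,dx$ and a measure of mass $s_m$. So,
its distance to the normal law in the total variation norm is at most
$2s_m+o(1)$. The same is true for $Z_{m+n}$, since the rescaling factor tends to 1.
Now let $m\to\infty$.

\head{Convergence in relative entropy.} Recall that $D(Y\|Z)<\infty$ if and only if
$\E\,|Y|^2<\infty$ and $Y$ has a density $p$ with $\int p\log^+p\,dx<\infty$.
In that case
\begin{equation}
D(Y\|Z)=\int p\log p\,dx-\int\varphi\log\varphi\,dx+\frac12\,(\E\,|Y|^2-d).
\tag{7.1}
\end{equation}
Replacing $X$ with $X+S_m$ does not change the right-hand side of (1.5). By (7.1),
the accompanying rescaling changes the relative entropies by $o(1)$. So we may
assume that $\E\,|X|^2<\infty$, and that $X$ has a density $p$ with
$\int p\log^+p\,dx<\infty$. Put $q=\Pi p$ and $\Delta=\int_\T q\log q$. We need
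to show that $D(Z_n\|Z)\to\Delta$.

The map $x\to x\sqrt n-na$ mod $H$ sends $Z_n$ and $Z$ to random elements of $\T$
with densities $q$ and $G_n$, where $G_n$ is given by (2.3) with $c=1/2$. Since
relative entropy does not increase under mappings,
$$
D(Z_n\|Z)\ge\int_\T q\log\frac q{G_n}\ge\Delta-\log\sup G_n\to\Delta .
$$

For the upper bound we may assume that $\Delta<\infty$. Given $L\ge1$, write
$$
s\log s=\Psi_L(s)+\Phi_L(s),\qquad
\Psi_L(s)=s\log\min(s,L),\quad\Phi_L(s)=s\log^+(s/L).
$$
We first show that
\begin{equation}
\ep(L)=\sup_n\int\Phi_L(p_n)\,dx\to0\quad{\rm as}\ \ L\to\infty. \tag{7.2}
\end{equation}
Let $Q_k=k+[0,1)^d$, $k\in\Z^d$, and write $p=\sum_k\alpha_ku_k$, where
$\alpha_k=\P\{X\in Q_k\}$ and $u_k$ is a density on $Q_k$ (terms with $\alpha_k=0$
are omitted). By (2.4), $T_nu_k(x)$ is the integral of $C_0u_k(x\sqrt n-y)$ with
respect to a measure in $y$ of mass at most 1. This measure is the restriction of
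$C_0^{-1}n^{d/2}\mu^n$ to $x\sqrt n-Q_k$. The function $\Phi_L$ is convex and
vanishes at zero, so Jensen's inequality gives
$$
\Phi_L(T_nu_k)\le C_0^{-1}\,T_n\big(\Phi_L(C_0u_k)\big).
$$
Integrating, and using the convexity once more, we obtain
$$
\int\Phi_L(p_n)\,dx\le\sum_k\alpha_k\int\Phi_L(T_nu_k)\,dx
\le\sum_k\int_{Q_k}p\,\log^+\frac{C_0\,p}{L\alpha_k}\,dx .
$$
The last expression is finite for $L=1$, because $\int p\log^+p\,dx<\infty$ and
$$
\sum_k\alpha_k\log\frac1{\alpha_k}\le\sum_k\big(\alpha_k|k|+e^{-|k|}\big)<\infty .
$$
Thus (7.2) follows by dominated convergence.

Next, for every $\eta>0$ there is $C=C(\eta,L)$ such that
$|\Psi_L(s)-\Psi_L(s')|\le\eta+C|s-s'|$ for all $s,s'\ge0$. Since
$\|p_n-M_np\|_1\to0$, we have on any ball $B=\{|x|\le R\}$
\begin{align*}
\int_B\Psi_L(p_n)\,dx&=\int_B\Psi_L(M_np)\,dx+o(1)\\
&\le\int_B(\varphi\log\varphi)\,q^{[n]}\,dx+\int_B\varphi\,(q\log q)^{[n]}\,dx+o(1).
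\end{align*}
By Lemma 2.1, the last line tends to
$\int_B\varphi\log\varphi\,dx+\Delta\,\P\{Z\in B\}$. Outside $B$, we use
$\Psi_L(s)\le s\log L$. As $\Delta\ge0$, this gives
$$
\limsup_n\int p_n\log p_n\,dx\le
\int_B\varphi\log\varphi\,dx+\Delta+\P\{|Z|>R\}\log L+\ep(L).
$$
Let $R\to\infty$ and then $L\to\infty$. Since $\E\,|Z_n|^2\to d$, (7.1) yields
$\limsup_nD(Z_n\|Z)\le\Delta$. \qed

\section{{\bf Remarks on the $L^2$ and uniform convergence}}

\noindent
When neither (1.4) nor the property $a)$ of Theorem 1.2 holds, the answer depends
on the interplay between $\mu$ and $X$. For $r=2$ it can be made explicit.
With $\delta_0$ as in (2.1), put
$$
J(\ep)=\int_{\{|t|\ge\delta_0,\ |v(t)|\ge1-\ep\}}|f(t)|^2\,dt .
$$

\head{Proposition 8.1.} {\sl For any isotropic $\mu$ and any $X$, the convergence
$(1.1)$ holds with $r=2$ if and only if $fv^m\in L^2$ for some $m$ and
$J(\ep)=o(\ep^{d/2})$ as $\ep\to0$.}

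\head{Proof.} By (2.1), the characteristic functions of $Z_n$, restricted to
$|t|<\delta_0\sqrt n$, converge in $L^2$ to $e^{-|t|^2/2}$. By Plancherel's
theorem, (1.1) is therefore equivalent to
$$
I_n=\int_{|t|\ge\delta_0}|f|^2\,|v|^{2n}\,dt=o(n^{-d/2}).
$$
The necessity follows from $I_n\ge(1-1/n)^{2n}J(1/n)$ and the monotonicity of $J$.

Conversely, given $\eta>0$, choose $\ep_0\in(0,1/2)$ such that
$J(\ep)\le\eta\,\ep^{d/2}$ for $\ep\le2\ep_0$. The region $|v|<1-\ep_0$
contributes to $I_n$ at most $(1-\ep_0)^{2(n-m)}\|fv^m\|_2^2$. The rest is covered
by the layers $(j-1)/n\le1-|v|<j/n$ with $1\le j\le\ep_0n+1$. For $n\ge1/\ep_0$,
they contribute at most $\eta\,n^{-d/2}\sum_{j\ge1}j^{d/2}e^{-2(j-1)}$. \qed

\vskip4mm
Turning to $r=\infty$, note that by Lemma 2.2, the condition (1.2) implies the
uniform convergence for every $\mu$ when $f$ has compact support. More generally,
this is so when $p$ is continuous and the norm $\|p\|_W=\sum_k\sup_{Q_k}|p|$ is
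finite. Indeed, $\|T_nu\|_\infty+\|M_nu\|_\infty\le C\|u\|_W$ by (2.4), and such
a density can be approximated in this norm by functions from Lemma 2.2 (cut it off
continuously, then convolve with a narrow Schwartz kernel having a compactly
supported Fourier transform). This is essentially Stone's theorem; see [C] for the
role of direct Riemann integrability in such statements.

In view of Theorem 1.2 and (1.3), one might expect the uniform convergence of all
periodizations to be enough. It is not.

\head{Proposition 8.2.} {\sl There exist a non-lattice isotropic distribution
$\mu$ on the line and a continuous density $p$ such that, for every $h>0$, the
series $\sum_{m\in\Z}p(x+mh)$ converges uniformly on compact sets, while
$\limsup_n\|p_n\|_\infty=\infty$.}

\head{Proof.} There is a Cantor set $K\subset\R$ whose elements are linearly
independent over $\Q$ (cf.\ [R], Chapter 5). Let $\xi_1,\xi_2,\dots$ be
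independent, with a common non-atomic distribution on $K$, and let $X_j$ be the
standardized $\xi_j$. Their distribution $\mu$ is non-atomic, hence non-lattice.

For small $\eta=\eta(n)>0$, the event that $|\xi_i-\xi_j|\ge\eta$ for all
$i<j\le n$ has probability at least $1/2$. Thus $\mu^n(C_n)\ge1/2$ for a compact
set $C_n$ which is an affine image of a set of sums of $n$ distinct elements of
$K$. No points $x<y<z$ of $C_n$ satisfy $y=(1-s)x+sz$ with a rational $s\in(0,1)$.
Indeed, by linear independence, the same relation would hold for three distinct
vectors of coefficients with entries 0 and 1, which is impossible.

It follows that a sufficiently small neighborhood $U_n$ of $C_n$ meets every
progression $x+h\Z$ with $h\ge1/n$ in at most two points. For otherwise we could
find triples $x<y<z$ arbitrarily close to $C_n$, with gaps at least $1/n$, and with
$(y-x)/(z-x)$ in a fixed finite set of rational numbers. A limit of such triples
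would be a forbidden triple in $C_n$.

Choose continuous functions $0\le u_n\le1$ with compact support in $U_n$ and equal
to 1 on $C_n$. Taking $h=1$, we see that $\int u_n\,dx\le2$. Define the continuous
density
$$
p(x)=c\sum_{j\ge1}2^{-j}\,u_{n_j}(-x),\qquad n_j=16^j .
$$
Given $h>0$, each term with $n_j\ge1/h$ contributes at most $2c\,2^{-j}$ to
$\sum_mp(x+mh)$. As every term has compact support, this series converges uniformly
on compact sets. On the other hand, the densities $p_n$ are continuous, and
$$
p_{n_j}(0)=\sqrt{n_j}\ \E\,p(-S_{n_j})\ge c\,4^j\,2^{-j}\,\mu^{n_j}(C_{n_j})
\ge c\,2^{j-1}. \qquad\qed
$$

\vskip2mm
Two questions are not settled here. We do not have an exact description of the
noises that give the uniform convergence for all non-lattice $\mu$. Nor do we have
an explicit criterion covering every individual pair $(\mu,X)$ when $r\ne1,2$.

\end{document}
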